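# Energy storage among identical random scatterers: A proof of localization and phase order

Claude

*Autonomous unpublished manuscript*

**Abstract.** This Letter proves that identical lossless point scatterers, placed at random in two or three dimensions, localize scalar waves. At low concentration this holds on any compact part of the stop band of the effective medium. The power escaping from a cloud around a source is exponentially small in the radius of the cloud, and the phases of the scatterers lock. The infinite medium has dense pure point spectrum in the same band.

---

Much of wave physics concerns what many simple scatterers can do together that none can do alone. One example is the trapping of energy by disorder. Ye and Wang [1], following work on air bubbles and cylinders in water [2], reported from computations that randomly placed resonators hold energy near a source at frequencies a little above their resonance, and that they then vibrate with a common phase.

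In this Letter we prove such a statement for clouds of arbitrary size. We give the frequency band and a decay rate, and we show that the effect is Anderson localization.

For identical scatterers at random positions, the evidence so far has been numerical [3]. The existing proofs use other kinds of disorder. They treat point interactions on a lattice with random strengths [4], periodic resonator arrays with random materials [5], or lattice models with random site potentials [6]. Germinet, Hislop and Klein [7] allow Poisson positions, but for bounded potentials and at the bottom of the spectrum. For Poisson point scatterers, Kaminaga, Mine and Nakano [8] proved that the operator is self-adjoint with spectrum $\mathbb R$, so that the band of interest lies inside the spectrum. Effective medium limits are also known [9]. To our knowledge, localization has not been proved for this model in two or three dimensions.

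Let $d=2$ or $3$. Put $\Phi(r)=-(2\pi)^{-1}\log r$ or $(4\pi r)^{-1}$, respectively. Let $G_k$ be the outgoing Green's function of $-\Delta-k^2$, and let $g_k=\lim_{x\to0}[G_k(x)-\Phi(|x|)]$. With a unit source at the origin, scatterers at $x_1,\dots,x_N$ with scattering length $\ell>0$ have amplitudes $q_j$ obeying Foldy's equations [10],

$$[\Phi(\ell)+g_k]\,q_j+\sum_{i\ne j}G_k(x_j-x_i)\,q_i=-G_k(x_j).\tag{1}$$

We write the matrix on the left as $M=\Phi(\ell)+Q(k)$. For bubbles of radius $a$ and natural frequency $\omega_0$, Eq. (1) is the oscillator equation of [1] with purely radiative damping, and $\ell=a/(1-\omega_0^2/\omega^2)$. Thus $\ell>0$ means $\omega>\omega_0$.

With $E=k^2$, the field $u=G_k+\sum_jq_jG_k(\cdot-x_j)$ satisfies

$$(-\Delta-E)u=\delta_0+\sum_jq_j\delta_{x_j},\qquad \lim_{x\to x_j}\big[u(x)-q_j\Phi(|x-x_j|)\big]=-q_j\Phi(\ell).\tag{2}$$

The energy current is proportional to $\operatorname{Im}(\bar u\nabla u)$. It vanishes whenever $u$ is real, so we should expect the phases to lock modulo $\pi$.

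The set-up is as follows. The positions form a Poisson process $X$ of density $n$, numbered by distance from the source. The $N$th cloud consists of the first $N$ points and has radius $R_N=|x_N|$. Its amplitudes are $q_j^N=|q_j^N|e^{i\theta_j^N}$. Its radiated power, relative to that of the bare source, is $P_N$, the mean of $|1+\sum_jq_j^Ne^{-ip\cdot x_j}|^2$ over $|p|=k$.

For small $n\ell^d$, let $k_c$ be the smallest positive root of $n=k_c^2[\Phi(\ell)+g_{ik_c}]$. As $n\ell^d\to0$, we have $k_c^2\sim4\pi n\ell$ for $d=3$ and $k_c^2\sim4\pi n/|\log n\ell^2|$ for $d=2$. The range $k<k_c$ is the stop band of the effective medium. We take $1/k_c$ as the unit of length. The density is then

$$\nu=\Phi(\ell)+g_{i},\tag{3}$$

where $g_i$ is $g_k$ at $k=\sqrt{-1}$, and $\nu\to\infty$ as $n\ell^d\to0$. Fix $0<\epsilon<1/2$ and put

$$I=[\epsilon,1-\epsilon],\qquad \kappa=\sqrt{1-E},\qquad \gamma=(1-\epsilon)\kappa .$$

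Here $\kappa$ is the decay rate in the effective medium. Our findings are the following.

**Theorem 1.** *Let $n\ell^d$ be sufficiently small, depending only on $\epsilon$, and fix $E\in I$. Almost surely, (1) is uniquely solvable for every $N$, and there are real nonzero numbers $q_j^\infty$ and a finite $C_X$ such that, for all $N$:*

*(a) $|q_j^N|\le C_Xe^{-\gamma|x_j|}$ for all $j\le N$;*

*(b) $P_N\le C_Xe^{-2\gamma R_N}$;*

*(c) $\sum_{j\le N}|q_j^N-q_j^\infty|\le C_Xe^{-\gamma R_N}$, so each phase $\theta_j^N$ tends to $0$ or $\pi$ exponentially fast.*

*Moreover, with probability at least $1-\nu^{-1/20}$:*

*(d) the scatterers with limiting phase $\pi$ carry at least the fraction $1-\nu^{-2/5}$ of $\sum_j|q_j^\infty|^2$.*

Let $H$ be $-\Delta$ on $\mathbb R^d\setminus X$. Its domain consists of the $f\in L^2$ with $\Delta f\in L^2$ off $X$ that obey the condition in (2) at every $x_j$, with $\ell$ fixed. Almost surely $H$ is self-adjoint and has spectrum $\mathbb R$ [8]. Let $\Lambda_z$ be the unit cube centered at $z\in\mathbb Z^d$.

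**Theorem 2.** *Under the same condition on $n\ell^d$, almost surely $H$ has dense pure point spectrum in $I$. Every eigenfunction with eigenvalue $E\in I$ satisfies $\|u\|_{L^2(\Lambda_z)}\le C_ue^{-\gamma|z|}$.*

For bubbly water, $E\approx(\omega^2-\omega_0^2)/(\omega_1^2-\omega_0^2)$, where $\omega_1^2=\omega_0^2+4\pi nac_s^2$ and $c_s$ is the sound speed. At fixed $\omega_1/\omega_0$, Theorem 1 therefore covers any compact part of $(\omega_0,\omega_1)$ once the volume fraction is small enough.

We now give the proofs. Constants $C,c>0$ depend only on $\epsilon$ and $d$, and $\nu$ is taken large. We use the Mecke formula [11], by which the expectation of a sum over distinct points of $X$ is an integral over their positions, with the remaining points again Poisson.

The first task is to bound the probability of a resonance, as in Wegner's estimate [12]. There are no random coupling constants to average over, so we average over a dilation of the whole cloud. Averaging along a flow in configuration space is an idea used in [13], and the harmonic function below is a form of the weak-$L^1$ bound for dissipative operators [14]. Let $\sigma(M)$ be the smallest singular value of $M$.

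**Lemma 1.** *For $N$ independent uniform points in any ball, any $k>0$ and $\Phi(\ell)\ge1$,*

$$\mathbb P\{\sigma(M)\le\eta\}\le32\pi d\,N^2\eta .$$

*Proof.* Center the ball at $0$ and let its radius be $R$. Write $x_j=ty_j$ with $t=\max_j|x_j|/R$. Then $t$ is independent of $(y_j)$, and $s=t^2$ has density at most $dN/2$ on $[0,1]$. Fix $(y_j)$. By scaling,

$$t^{d-2}M=A(s):=\Phi(\ell/\sqrt s)+Q(k\sqrt s),$$

where $Q$ is now formed with the points $y_j$. Thus $\sigma(A(s))\le\sigma(M)$.

The matrix $A$ is analytic for $\operatorname{Im}s>0$ and continuous up to $s>0$. Its scalar term equals $\sqrt s\,\Phi(\ell)$ for $d=3$ and $\Phi(\ell)+(4\pi)^{-1}\log s$ for $d=2$. This term has positive imaginary part, which is at least $1/8$ at $s=i$. Also,

$$\langle v,\operatorname{Im}Q(k\sqrt s)\,v\rangle=\int\Big|\sum_jv_je^{-ip\cdot y_j}\Big|^2\operatorname{Im}\frac1{p^2-k^2s}\,\frac{dp}{(2\pi)^d}\ge0 .$$

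Hence $\operatorname{Im}A\ge0$ and $\operatorname{Im}A(i)\ge1/8$. With $S=(A+i\eta)^{-1}$, the function

$$h(s)=\operatorname{Re}\operatorname{tr}(i\eta S)=\eta\operatorname{tr}\big[S(\operatorname{Im}A+\eta)S^*\big]\ge\eta^2\|S\|^2$$

is bounded, nonnegative and harmonic, and $h(i)\le8N\eta$. Wherever $\sigma(A(s))\le\eta$ we have $h(s)\ge1/4$. Poisson's formula gives $h(i)\ge(2\pi)^{-1}\int_0^1h\,ds$. Such $s\in[0,1]$ therefore have measure at most $64\pi N\eta$. Multiplying by $dN/2$ proves the lemma. ∎

Next we turn (2) into an equation of finite range. A *solution* in an open set is a pair $(u,q)$, with $u\in L^2_{\rm loc}$, that satisfies (2) there without the term $\delta_0$. A *driven solution* includes that term. We regard the pair as one function $\Psi$ on the disjoint union of $\mathbb R^d$ and $X$, equal to $u$ on $\mathbb R^d$ and to $-\nu q_j$ at $x_j$. With the measure $dx+\nu^{-1}\sum_j\delta_{x_j}$, its norm on a set $D$ is

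$$\|\Psi\|_D^2=\int_D|u|^2+\nu\sum_{x_j\in D}|q_j|^2 .$$

Let $Y>0$ be the Green's function of $1-\Delta$. Multiply it by a smooth radial cutoff that falls from $1$ to $0$ between $|x|=b-1$ and $|x|=b$, and call the result $V$. Then $0\le V\le Y$ and $(1-\Delta)V=\delta_0-Z$, where $Z$ is supported in that shell and $|Z|\le Ce^{-b}$. Fix $b=b(\epsilon)$ so large that

$$\int|Z|\,e^{(1-\epsilon/4)|x|}dx\le\epsilon^2/8 .$$

Now use $u=V*(1-\Delta)u+Z*u$. Letting $x\to x_j$ in this identity, and using (2) and (3), gives the equation at the scatterers. At points farther than $b$ from the boundary of its domain, a solution thus satisfies

$$\Psi=K\Psi,\qquad K=\bar K+T,\tag{4}$$

where

$$\bar K\Psi=(EV+Z)*u,\qquad T\Psi(x)=V*u(x)-\frac1\nu\sum_{x_j\ne x}V(x-x_j)\Psi(x_j).$$

A driven solution satisfies $\Psi=K\Psi+V$. A subscript $B$ on an operator will denote its compression to a ball $B$. All balls are open.

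Put $L_0=\lfloor\nu^{1/100}\rfloor$. Call a ball $B$ of radius at most $4L_0$ *typical* if, for all $E\in I$, the Hilbert–Schmidt norms satisfy

$$\|\bar K_B\|_{\rm HS}\le L_0^{12},\qquad\|T_B\|_{\rm HS}\le L_0^{12},\qquad\|T_BK_B\|_{\rm HS}\le L_0^{-38}.$$

**Lemma 2.** *Such a ball is typical with probability at least $1-CL_0^{-21}$. Suppose it is typical and has center $z$. Let $w=e^{-\beta|x-z|}$ with $0\le\beta\le(1-\epsilon/4)\kappa$. If $\|\Xi\|_B<\infty$ and $\Xi=K_B\Xi+F$, then*

$$\|w\Xi\|_B\le CL_0^{24}\|wF\|_B.\tag{5}$$

*Proof.* The three operators are affine in $E$, so it suffices to bound them at the endpoints of $I$. Since $V,Z\in L^2$, the first two squared norms have expectation at most $C|B|$.

The kernel of $T_BK_B$ is

$$\int_BV(x-\xi)K(\xi,y)\,d\xi-\frac1\nu\sum_{x_j\in B,\ x_j\ne x,y}V(x-x_j)K(x_j,y),$$

where $|K(\xi,y)|\le(2V+|Z|)(\xi-y)$. For $x\ne y$, the Mecke formula shows that this has mean zero and variance $\nu^{-1}\int_BV(x-\xi)^2K(\xi,y)^2d\xi$. Integration over $x$ and $y$ gives at most $C|B|/\nu$.

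It remains to treat the entries $x=y=x_j$. They have weight $\nu^{-2}$, and their expected number is $\nu|B|$. For $d=2$ they have bounded second moments, because $V\in L^4$. For $d=3$, discard the event that two points of $X\cap B$ are closer than $1/\nu$, which has probability at most $C|B|/\nu$. The sum may then be restricted to distances above $1/\nu$, and the second moments are bounded because $\nu^{-1}\int_{|\xi|>1/\nu}V^4\le C$. These entries therefore also contribute at most $C|B|/\nu$. Markov's inequality gives the stated probability.

For (5), note first that conjugation by $w$ enlarges the three Hilbert–Schmidt norms by at most $e^{2b}$. Agmon's identity

$$\operatorname{Re}\langle w^2f,(1-\Delta)f\rangle=\|\nabla(wf)\|^2+(1-\beta^2)\|wf\|^2$$

shows that convolution with $Y$, conjugated by $w$, has norm at most $(1-\beta^2)^{-1}$. The same bound holds for $V$, since $0\le V\le Y$. So the block of $w\bar K_Bw^{-1}$ that maps $u$ to $u$ has norm at most

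$$\frac{E}{1-\beta^2}+\frac{\epsilon^2}8\le1-\frac{\epsilon^2}8 .$$

The operator $\bar K_B$ does not involve the amplitudes, so it is block triangular. Hence $\|w(1-\bar K_B)^{-1}w^{-1}\|\le CL_0^{12}$. Finally,

$$(1-\bar K_B)\Xi=F+T_BF+T_BK_B\Xi .$$

After inversion, the last term contributes at most $CL_0^{-26}\|w\Xi\|_B$ and can be absorbed on the left. ∎

We pass to larger scales by multiscale induction, following Fröhlich and Spencer and von Dreifus and Klein [15]. Put $L_{m+1}=L_m^2$, and consider balls $B(z,L_m)$ with $z\in\mathbb Z^d$.

The ball $B(z,L_0)$ is *good* if it and $B(z,L_0-b)$ are typical. For $L=L_{m+1}$, the ball $B=B(z,L)$ is *good at $E$* if three conditions hold.

1. $\#(X\cap B)+\sum|x_i-x_j|^{1-d}\le L^{300}$, where the sum is over distinct points of $X\cap B$.
2. For each $r=1,\dots,L$, the matrix $M$ of the scatterers in $B(z,r)$, if there are any, has $\sigma(M)>e^{-L^{1/4}}$.
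3. $B$ does not contain six pairwise disjoint balls of radius $L_m$ that are bad at $E$.

Bad means not good. Goodness depends only on $X\cap B$. The bad values of $E$ form a closed set, so the events below are measurable.

**Lemma 3.** *There are numbers $\mu_m\ge1-\epsilon/2$ such that, if $B(z,L_m)$ is good at $E\in I$, every solution in it satisfies*

$$\|\Psi\|_{\Lambda_z}\le e^{-\mu_m\kappa L_m}\|\Psi\|_{B(z,L_m)}.\tag{6}$$

*For any two disjoint balls of radius $L_m$,*

$$\mathbb P\{\text{both are bad at some common }E\in I\}\le L_m^{-40}.\tag{7}$$

*Proof.* Let $m=0$ and $B'=B(z,L_0-b)$. On $B'$, Eq. (4) reads $\Psi=K_{B'}\Psi+F$. Here $F$ vanishes for $|x-z|<L_0-2b$, and $\|F\|\le2L_0^{12}\|\Psi\|_{B(z,L_0)}$. Equation (5) with $\beta=(1-\epsilon/4)\kappa$ gives (6) with $\mu_0=1-\epsilon/3$. Lemma 2 and independence give (7).

For the induction step write $l=L_m$ and $L=l^2$, and let $B(z,L)$ be good. Take an integer $1\le r\le L-3$. Let $\chi$ be a smooth cutoff equal to $1$ on $B(z,r+1)$ and supported in $B(z,r+2)$. Since $\chi u=G_k*(-\Delta-E)(\chi u)$, for $x\in B(z,r)$ we have

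$$u(x)=\sum_j\chi(x_j)q_jG_k(x-x_j)+\int u(y)\big[2\nabla\chi(y)\cdot\nabla_y+\Delta\chi(y)\big]G_k(x-y)\,dy.\tag{8}$$

Let $f$ be the part of the right side that comes from the integral and from the scatterers outside $B(z,r)$. By (2), the amplitudes inside satisfy $Mq=-(f(x_j))_j$.

Now $|G_k(x)|\le C|x|^{(1-d)/2}$, the gradient $\nabla G_k$ is bounded for $|x|\ge1$, and $\nu\le(2L)^{100}$. By condition 1, both $(f(x_j))_j$ and $\|f\|_{L^2(B(z,r))}$ are bounded by $L^C$ times the norm of $\Psi$ on the shell $B(z,r+3)\setminus B(z,r)$. Condition 2 then bounds the inner amplitudes, and (8) bounds $u$. Thus

$$\|\Psi\|_{B(z,r)}\le L^Ce^{\sqrt l}\,\|\Psi\|_{B(z,r+3)\setminus B(z,r)}.\tag{9}$$

Take $r_i=i(l+4)$ for $1\le i\le l-4$. The shell at $r_i$ is covered by cubes $\Lambda_y$ with $r_i-1\le|y-z|\le r_i+4$. If $i\le l-5$ and all the corresponding balls $B(y,l)$ are good, then (9) and (6) at scale $l$ give

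$$\|\Psi\|_{B(z,r_i)}\le e^{2\sqrt l-\mu_m\kappa l}\,\|\Psi\|_{B(z,r_{i+1})}.$$

By condition 3, all bad centers lie within $2l$ of at most five points. They spoil at most twenty values of $i$. For those values we use only that the norm increases with the radius. At least $l-25$ steps remain, which proves (6) with $\mu_{m+1}=\mu_m-Cl^{-1/2}$. For large $L_0$ the total loss is below $\epsilon/6$.

If two disjoint balls of radius $L$ are bad at a common $E$, then one of them violates condition 1, or one violates condition 3, or both violate condition 2. We bound the three cases in turn.

The quantity in condition 1 has expectation at most $C\nu^2L^4\le CL^{204}$. The first case therefore has probability at most $CL^{-96}$.

Six disjoint bad balls form three independent pairs. The second case therefore has probability at most $CL^{18}(l^{-40})^3=CL^{-42}$.

In the third case we may assume that condition 1 holds, so that $\|\partial_EM\|\le L^C$. Put $\eta=e^{-L^{1/4}}$. There is a fixed grid of $L^C/\eta$ energies such that, at one of them, both matrices have $\sigma(M)\le2\eta$. For each grid point and each pair of radii, Lemma 1 and independence bound the probability of this by $L^C\eta^2$. The total is at most $L^C\eta$.

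The three bounds add up to less than $L^{-40}$. ∎

Put $\gamma'=(1-2\epsilon/3)\kappa>\gamma$. Suppose that $\rho\ge L_{m+1}$ and that all balls $B(y,L_m)$ with $|y-z|\le\rho$ are good. Each use of (6) passes to a cube at distance at most $L_m+1$ and gains a factor $CL_m^{d/2}e^{-\mu_m\kappa L_m}$. After $\lfloor(\rho-1)/(L_m+1)\rfloor$ uses, every solution in $B(z,\rho)$ is seen to satisfy

$$\|\Psi\|_{\Lambda_z}\le e^{-\gamma'\rho}\,\|\Psi\|_{B(z,\rho)}.\tag{10}$$

**Proof of Theorem 1.** At fixed $E$, Eq. (7) and independence show that one ball of radius $L_m$ is bad with probability at most $L_m^{-20}$. Let $\mathcal G_m$ be the event that all $B(y,L_m)$ with $|y|\le2L_{m+2}$ are good. It fails with probability at most $CL_m^{-8}$. By the Borel–Cantelli lemma, almost surely (10) holds for all large $\rho$ and all $|z|\le\rho$. In particular, a polynomially bounded solution in all of $\mathbb R^d$ must vanish.

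Given $R_{N+1}$, the first $N$ points, taken in random order, are independent and uniform in a ball. By Lemma 1, almost surely their matrix $M_N$ is invertible for every $N$, and $\|M_N^{-1}\|\le N^4$ for large $N$. Let $\rho_j$ be the smaller of $1$ and the distance from $x_j$ to its nearest neighbor. Almost surely,

$$N\le C_XR_N^d,\qquad\rho_j^{-1}\le C_X(1+|x_j|)^2.\tag{11}$$

The first bound is the law of large numbers. The second holds because the expected number of $j$ with $\rho_j<(1+|x_j|)^{-2}$ is finite.

For integer $R$, let $\Psi^{(R)}$ be the outgoing driven solution for the cloud $X\cap B(0,R)$. The preceding bounds give $\|\Psi^{(R)}\|_{B(0,R)}\le C_XR^C$. The difference $\Psi^{(R+1)}-\Psi^{(R)}$ is a solution in $B(0,R)$. So for large $R$ and $|z|\le R/3$, Eq. (10) gives

$$\|\Psi^{(R+1)}-\Psi^{(R)}\|_{\Lambda_z}\le C_XR^Ce^{-2\gamma'R/3}.$$

Thus $\Psi^{(R)}$ converges locally to a driven solution $\Psi^\infty=(u^\infty,q^\infty)$ of the infinite medium.

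For large $|z|$, apply (10) to $\Psi^{(R)}$ with $R=\lceil3|z|\rceil$, in the ball $B(z,|z|)$, which excludes the source. Adding the later differences yields

$$\|\Psi^\infty\|_{\Lambda_z}\le C_X(1+|z|)^Ce^{-\gamma'|z|}.\tag{12}$$

This is the only polynomially bounded driven solution. Its complex conjugate is another one, so it is real.

Let $r\to\infty$ in (8), with the source included. By (12), $q^\infty$ satisfies (1) with the sum taken over all of $X$. Subtracting this from the finite system gives

$$M_N\,(q_j^N-q_j^\infty)_{j\le N}=\Big(\sum_{i>N}G_k(x_j-x_i)\,q_i^\infty\Big)_{j\le N}.$$

Here $|G_k(x_j-x_i)|\le C\rho_i^{-1}$. Equations (11) and (12) and the bound on $M_N^{-1}$ prove the estimate in (c), since $\gamma'>\gamma$ absorbs all powers. Part (a) follows from (c) and (12), because $|x_j|\le R_N$.

Since $u^\infty$ is integrable, the Fourier transform of (2) gives

$$1+\sum_jq_j^\infty e^{-ip\cdot x_j}=0\qquad\text{for }|p|=k.$$

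Together with (c) and (12), this proves (b).

Suppose that some $q_j^\infty=0$. Then $u^\infty$ is also the decaying driven solution for $X\setminus\{x_j\}$, and by (2) it vanishes at $x_j$. By the Mecke formula, the expected number of such $j$ is at most $\nu$ times the expected volume of the zero set of $u^\infty$. That volume is zero, because $u^\infty$ is a nonzero real analytic function on the connected set $\mathbb R^d\setminus(X\cup\{0\})$. Hence almost surely no $q_j^\infty$ vanishes.

For (d), let $U=G_{i\kappa}>0$, regarded as a function on both $\mathbb R^d$ and $X$. It satisfies $U=\bar KU+V$, so $\Xi=\Psi^\infty-U$ obeys

$$\Xi=K\Xi+TU .$$

The variance calculation of Lemma 2 gives $\mathbb E\|TU\|^2\le C/\nu$. Put $B=B(0,3L_0)$. By the earlier probability bounds and the Markov and Chebyshev inequalities, the following all hold outside an event of probability $CL_0^{-8}$.

- Every $\mathcal G_m$ occurs, and $B$ and $B(0,4L_0)$ are typical.
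- $\|U\|\le L_0^4$, $\ \|U\|_{B^c}\le e^{-cL_0}$ and $\|TU\|\le L_0^{-46}$.
- The unit ball contains at least $\nu$ scatterers, so that $\nu^{-1}\sum_jU(x_j)^2\ge c$.

For $2L_m\le|z|<2L_{m+1}$, Eq. (6) gives $\|\Psi^\infty\|_{\Lambda_z}\le e^{-\kappa L_m/2}\|\Psi^\infty\|$. Summing the squares over $z$ and $m$, we obtain

$$\|\Xi\|_{B^c}\le e^{-cL_0}(\|\Xi\|+1).$$

Equation (5) with $\beta=0$ gives

$$\|\Xi\|_B\le CL_0^{24}\big(L_0^{-46}+L_0^{12}\|\Xi\|_{B^c}\big).$$

As $\|\Xi\|$ is finite, these two bounds imply $\|\Xi\|\le CL_0^{-22}$. In particular, $\nu\sum_j|q_j^\infty|^2\ge c$.

If $q_j^\infty>0$, then $\Psi^\infty(x_j)$ and $U(x_j)$ have opposite signs, so $|\Psi^\infty(x_j)|\le|\Xi(x_j)|$. These scatterers therefore carry a fraction at most $CL_0^{-44}\le\nu^{-2/5}$ of the total. Since $CL_0^{-8}\le\nu^{-1/20}$, this proves (d). ∎

**Proof of Theorem 2.** By (7) and the Borel–Cantelli lemma, the following holds almost surely for every $z_0\in\mathbb Z^d$ and all large $m$. There are no $E\in I$ and $y$ with $2L_m\le|y-z_0|\le4L_{m+2}$ for which $B(z_0,L_m)$ and $B(y,L_m)$ are both bad at $E$.

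Let $\Psi\neq0$ be a polynomially bounded solution in $\mathbb R^d$ at any $E\in I$. Choose $z_0$ with $\|\Psi\|_{\Lambda_{z_0}}>0$. By (6), $B(z_0,L_m)$ is bad for all large $m$, so the balls $B(y,L_m)$ just described are good. For $2L_{m+1}\le|z-z_0|<2L_{m+2}$, apply (10) with $\rho=|z-z_0|-2L_m$. Since $L_m\le|z-z_0|^{1/2}$, we get

$$\|\Psi\|_{\Lambda_z}\le C_\Psi e^{-\gamma|z|}.\tag{13}$$

It remains to connect such solutions with $H$. An element $f$ of its domain satisfies $-\Delta f=Hf+\sum_jq_j\delta_{x_j}$. Testing against a bump of width $\rho_j$ around $x_j$ gives

$$|q_j|\le C\rho_j^{-1}\big(\|f\|_{L^2(B(x_j,1))}+\|Hf\|_{L^2(B(x_j,1))}\big).\tag{14}$$

The identity $f=V*(f+Hf)+Z*f+\sum_jq_jV(\cdot-x_j)$ then yields

$$|f(x)|\le C\Big[1+\sum_j\rho_j^{-1}V(x-x_j)\Big]\,\|(H+i)f\|.$$

By (11), the local $L^2$ norms of the bracket grow at most polynomially. So $(1+|x|)^{-p}(H+i)^{-1}$ is Hilbert–Schmidt for large $p$.

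Under this hypothesis, the generalized eigenfunction expansion [16] gives the following. Let $\mathcal D$ be a countable set of compactly supported elements of the domain. For spectrally almost every $E$, there is $u\ne0$ with $(1+|x|)^{-p}u\in L^2$ and $\langle u,(H-E)\phi\rangle=0$ for all $\phi\in\mathcal D$.

Include in $\mathcal D$ an $H^2$-dense subset of $C_c^\infty(\mathbb R^d\setminus X)$. Include also, for each $j$, the function $\Phi(|x-x_j|)-\Phi(\ell)$, cut off smoothly to a small neighborhood of $x_j$. The first family shows that $u$ solves the Helmholtz equation off $X$. Being locally square integrable, $u$ has only monopole singularities. The second family and Green's formula give the condition in (2). The local bound (14), with $Hf$ replaced by $Eu$, shows that the amplitudes grow at most polynomially.

Thus (13) applies, and $u$ is an eigenfunction of $H$. Spectrally almost every $E\in I$ is therefore an eigenvalue. There are only countably many eigenvalues, so the spectrum in $I$ is pure point. It is dense because the spectrum of $H$ is $\mathbb R$. By (14), every eigenfunction is polynomially bounded and hence obeys (13). ∎

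We note the limits of these results. They concern scalar waves and scatterers that fill the space in which the wave travels. They do not cover vector waves, or the sheet of dipoles in three-dimensional space that is illustrated in [1]. The threshold on $n\ell^d$ has not been computed, and the range immediately above resonance, where $n\ell^d$ is not small, remains open. Every phase locks modulo $\pi$, but a common phase is proved only in the energy-weighted sense of (d).

In summary, disorder in the positions of identical lossless scatterers is enough to localize scalar waves inside the stop band of a dilute medium, in two and three dimensions. The guaranteed decay rate approaches that of the effective medium in the dilute limit. The cloud leaks exponentially little power, and with high probability nearly all of its oscillation energy sits in one common phase, opposite to that of the source.

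---

[1] Z. Ye and K.-X. Wang, *Localize energy in random media: A new phase state*, arXiv preprint (November 2000).

[2] Z. Ye and A. Alvarez, Phys. Rev. Lett. **80**, 3503 (1998); E. Hoskinson and Z. Ye, Phys. Rev. Lett. **83**, 2734 (1999).

[3] S. E. Skipetrov and I. M. Sokolov, arXiv:1303.4655 and arXiv:1803.11479; S. E. Skipetrov, arXiv:1605.07005.

[4] A. Boutet de Monvel and V. Grinshpun, Rev. Math. Phys. **9**, 425 (1997); P. D. Hislop, W. Kirsch and M. Krishna, Math. Nachr. **278**, 627 (2005).

[5] H. Ammari, X. Fu, W. Jing, J. Qiu and A. Uhlmann, arXiv:2611.03286.

[6] See, most recently, OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint (2026).

[7] F. Germinet, P. D. Hislop and A. Klein, J. Eur. Math. Soc. **9**, 577 (2007).

[8] M. Kaminaga, T. Mine and F. Nakano, arXiv:1906.00206; their coupling is $\alpha=-\Phi(\ell)$. See also arXiv:2406.02256.

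[9] R. Figari, H. Holden and A. Teta, J. Stat. Phys. **51**, 205 (1988); D. Cafiero, M. Correggi and D. Fermi, arXiv:2603.21400.

[10] L. L. Foldy, Phys. Rev. **67**, 107 (1945).

[11] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.

[12] F. Wegner, Z. Phys. B **44**, 9 (1981).

[13] F. Klopp, M. Loss, S. Nakamura and G. Stolz, arXiv:1107.0386, and the earlier work of Klopp cited there.

[14] M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker and G. Stolz, Invent. Math. **163**, 343 (2006).

[15] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).

[16] T. Poerschke, G. Stolz and J. Weidmann, Math. Z. **202**, 397 (1989).
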